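\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bH}{\bar{\mathrm{H}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of eventual regularity]{A short proof of eventual regularity for the volume-preserving mean curvature flow in three and two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

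\begin{abstract}
Arya, Jeon and Julin proved that a flat flow solution of the volume-preserving mean curvature flow in $\R^3$ or $\R^2$, whose perimeter eventually stays below that of two equal balls along a sequence of times, is smooth after a finite time and converges exponentially to a ball in every $C^k$-norm. We give a short proof of this theorem which needs no $\eps$-regularity theory for the weak flow. We show that at one late time the discrete approximations are Reifenberg flat, we start the classical flow from that time, and we prove that the flat flow coincides with it. The last step is a maximum principle for the signed distance function in which the Lagrange multipliers cancel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of sets $E_t\subset\R^{n+1}$ moves by the volume-preserving mean curvature flow if its outer normal velocity is
\begin{equation}\label{eq:flow}
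V_t=-\HH_{E_t}+\bH_{E_t}\qquad\text{on }\pa E_t,
\end{equation}
where $\HH_{E_t}$ is the mean curvature and $\bH_{E_t}$ is its average over $\pa E_t$. Convex sets remain smooth and converge to a ball by the theorems of Gage \cite{Gage} and Huisken \cite{Hui}, and so do sets near a ball by Escher-Simonett \cite{ES}. General sets may develop singularities. One may then continue the evolution as a \emph{flat flow}, that is, as a limit of the minimizing movements scheme of Almgren-Taylor-Wang \cite{ATW} and Luckhaus-Sturzenhecker \cite{LS}. The volume-preserving scheme is due to Mugnai-Seis-Spadaro \cite{MSS}. We work with the version of Julin \cite{Ju}, recalled in Section \ref{sec:flatflow}, where the volume constraint is imposed exactly at every step.

For $n\le2$, Julin-Niinikoski \cite{JN} showed that a flat flow approaches a union of equal balls. Exponential convergence was obtained in \cite{JMPS} in the plane, and in \cite{JMOS} in $\R^3$ when the limiting balls are separated. These results say nothing about the regularity of the evolving sets. This question was settled by Arya-Jeon-Julin \cite[Theorem 1.1]{AJJ} as follows.

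\begin{theorem}\label{mainthm}
Let $n\le2$ and let $\{E(t)\}_{t\ge0}$ be a volume-preserving flat flow in $\R^{n+1}$ whose initial set $E_0$ is bounded, has finite perimeter and satisfies $|E_0|=|B_r|$. If
\begin{equation}\label{eq:hyp}
\liminf_{t\to\infty}P(E(t))<2^{\frac1{n+1}}P(B_r),
\end{equation}
then there are $T_0>0$ and $x_0\in\R^{n+1}$ such that $\{E(t)\}_{t>T_0}$ is a smooth classical solution of \eqref{eq:flow}, and for $t>T_0$ and every $k\in\N$
\[
\pa E(t)=\{x_0+(r+u(x,t))x:x\in\mathbb S^n\}\qquad\text{with}\qquad\|u(\cdot,t)\|_{C^k(\mathbb S^n)}\le C_ke^{-c_kt},
\]
where $C_k$ and $c_k$ are positive constants.
\end{theorem}

The proof in \cite{AJJ} builds a Brakke-type $\eps$-regularity theory for the discrete scheme, by means of an ABP estimate, a weak Harnack inequality and a decay of flatness. This is then combined with Allard's theorem, the exponential convergence from \cite{JMPS,JMOS} and the regularity theory from \cite{JN2}. We also mention that De Gennaro-Stuvard \cite{DS} have since shown that the scheme \emph{without} volume constraint produces Brakke flows.

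The purpose of this paper is to prove Theorem \ref{mainthm} without any of these tools. We rely on the basic a priori estimates for the scheme (Proposition \ref{prop:apriori}), on the classical theory of smooth solutions (Proposition \ref{prop:classical}) and on the quantitative Alexandrov theorem of \cite{JN} (Proposition \ref{prop:alex}). In exchange we learn less about the discrete sets, for which \cite{AJJ} also provides uniform $C^k$-estimates. We do not treat the variant for several limiting balls in \cite[Remark 1.2]{AJJ}.

\subsection{Outline of the proof}
We never estimate the regularity of the flat flow. Instead, we construct a classical solution and show that the flat flow is equal to it.

The main observation is that a discrete flow $E^h$ and a classical solution $F$ can be compared, even though \eqref{eq:flow} has no comparison principle. Let $D^+$ measure how far $E^h$ reaches outside $F$, and let $D^-$ measure how far its complement reaches inside $F$. Both numbers are non-negative because the volumes agree. If $\lambda^h$ is the Lagrange multiplier of the scheme and $\rho$ is the radius of the ball condition of $F$, then the maximum principle gives a discrete form of
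\[
\frac{d}{dt}D^\pm\le\frac{2n}{\rho^2}D^\pm\pm(\lambda^h-\bH_F).
\]
The last term, which is the source of much of the difficulty in \cite{AJJ}, disappears when we add the two inequalities. This is Theorem \ref{thm:stability}.

We apply this estimate from a late time at which the mean curvature of $E^h$ is almost constant in $L^2$. In $\R^3$ this gives no uniform $C^1$-control, but we show in Section \ref{sec:prelim} that it implies Reifenberg flatness. This is where the restriction $n\le2$ is essential. In Section \ref{sec:smoothing} we prove, using balls as barriers, that the classical solution starting from such a set satisfies $\rho(t)\ge10\sqrt t$ for a definite time. Although $\rho^{-2}$ need not be integrable at $t=0$, an error of size $\sqrt a$ at time $a$ then grows at most to the size $\sqrt a\,(t/a)^{1/4}$ at time $t$, and this vanishes as $a\to0$. The classical solution becomes convex, and the theorems of Gage and Huisken finish the proof.

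Several of these ideas have precedents. Playing a curvature bound $c/\sqrt t$ with small $c$ against an initial error of size $\sqrt a$ is the way Hershkovits \cite{Her} proves uniqueness for the mean curvature flow of Reifenberg sets. Proposition \ref{prop:smoothing} is the analogue of his uniform estimates for \eqref{eq:flow}, with a different proof. Comparing the scheme with smooth flows goes back to \cite{ATW}. For \eqref{eq:flow}, consistency for $C^{1,1}$ initial sets is proved in \cite{JN2}, where the extreme values of the signed distance and their opposite signs already appear in the analysis of a single step. Laux \cite{Laux} proves weak-strong uniqueness for distributional solutions by a relative entropy method. Finally, Proposition \ref{prop:flat} is based on Simon's monotonicity identity \cite{Sim}, which also lies behind the use of the Li-Yau inequality in \cite{AJJ}, and on the familiar way of deducing flatness from its remainder term.

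\section{Set-up and statement of the stability estimate}

Throughout the paper $n\in\{1,2\}$. By parabolic scaling we may assume that $r=1$ in Theorem \ref{mainthm}. We write $E^c=\R^{n+1}\setminus E$ and let
\[
d_E(x)=\dist(x,E)-\dist(x,E^c)
\]
be the signed distance function. Note that $E\subset F$ implies $d_E\ge d_F$. A \emph{$C^2$-set}, respectively a \emph{smooth set}, is a bounded open set which near each boundary point is the subgraph of a $C^2$, respectively $C^\infty$, function. The outer unit normal is $\nu$, the second fundamental form is $A$, and $\HH_E$ is the sum of the principal curvatures, so that $\HH_{B_1}=n$.

For a smooth set $F$ we define $\rho(F)>0$ by
\begin{equation}\label{def:rho}
\frac1{\rho(F)}=\sup_{x\ne y\in\pa F}\frac{2|(y-x)\cdot\nu(x)|}{|y-x|^2}.
\end{equation}
This is the largest radius with which $F$ satisfies the interior and exterior ball conditions. We recall some standard facts, see e.g.\ \cite{Fed,JN2}. The principal curvatures satisfy $|\kappa_i|\le1/\rho(F)$, and $\rho$ is continuous under $C^2$-convergence of the embedded boundaries. If $\rho(F)\ge1$, then for a dimensional $r_1\in(0,1)$ and every $x\in\pa F$ there is a piece of $\pa F$ which contains $\pa F\cap B_{r_1}(x)$ and is a graph over the closed tangent disk of radius $r_1$. The $C^{m+2}$-norm of this graph is controlled by bounds on $A,\dots,\nabla^mA$. In the set $\{|d_F|<\rho(F)\}$ the function $d_F$ and the nearest point projection $\pi$ onto $\pa F$ are smooth, and
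\begin{equation}\label{eq:laplace}
\Delta d_F(x)=\sum_{i=1}^n\frac{\kappa_i(\pi(x))}{1+d_F(x)\kappa_i(\pi(x))}.
\end{equation}

\subsection{The flat flow solution}\label{sec:flatflow}
Fix $h\in(0,1)$ and let $E^h_0=E_0$, taken in its Lebesgue representative. For $k\ge1$ let $E^h_k$ be any minimizer of
\[
P(G)+\frac1h\int_Gd_{E^h_{k-1}}\,dx\qquad\text{among sets with }|G|=|B_1|,
\]
and put $E^h(t)=E^h_k$ for $t\in[kh,(k+1)h)$. Since $n\le2$, the minimizers can be, and always are, represented by $C^2$-sets. Comparison with $E^h_{k-1}$ gives
\begin{equation}\label{eq:energy}
P(E^h_k)+\frac1h\int_{E^h_k\Delta E^h_{k-1}}|d_{E^h_{k-1}}|\,dx\le P(E^h_{k-1}).
\end{equation}
The following estimates are contained in \cite[Propositions 2.2 and 3.1, Lemmas 4.1 and 4.2, and the proof of Theorem 1]{Ju}; see also \cite{MSS}.

\begin{proposition}\label{prop:apriori}
There is a constant $C$, depending only on $P(E_0)$, such that the following hold for small $h$ and all $k\ge2$.
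\begin{itemize}
\item[(i)] There is $\lambda^h_k\in\R$ such that
\begin{equation}\label{eq:EL}
\frac{d_{E^h_{k-1}}}h=-\HH_{E^h_k}+\lambda^h_k\qquad\text{on }\pa E^h_k.
\end{equation}
\item[(ii)] $|d_{E^h_{k-1}}|\le C\sqrt h$ on $\pa E^h_k$.
\item[(iii)] $h\,\|\HH_{E^h_k}-\lambda^h_k\|^2_{L^2(\pa E^h_k)}\le C\big(P(E^h_{k-1})-P(E^h_k)\big)$.
\item[(iv)] $|E^h(t)\Delta E^h(s)|\le C\sqrt{|t-s|+h}$ for all $s,t\ge2h$.
\end{itemize}
\end{proposition}

\begin{definition}
A family $\{E(t)\}_{t\ge0}$ is a \emph{volume-preserving flat flow} if $E^h(t)\to E(t)$ in $L^1$ for almost every $t$, along some sequence $h\to0$.
\end{definition}

By (iv) the limit exists for every $t>0$, and as usual $E(t)$ denotes this limit. Sets which agree almost everywhere are identified in the limit flow. From now on $h$ runs along the sequence which defines the flow, and we pass to subsequences without relabeling. Again by (iv),
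\begin{equation}\label{eq:conv}
E^h(t_h)\to E(t)\quad\text{in }L^1\qquad\text{whenever }t_h\to t>0.
\end{equation}

\subsection{The classical solution}
A \emph{classical solution} is a smooth family of smooth sets $F(t)$ which satisfies \eqref{eq:flow}. For such a family the function $(x,t)\mapsto d_{F(t)}(x)$ is smooth where $|d_{F(t)}(x)|<\rho(F(t))$, and there
\begin{equation}\label{eq:dt}
\pa_td_{F(t)}(x)=-V_t(\pi(x))=\HH_{F(t)}(\pi(x))-\bH_{F(t)}.
\end{equation}
Since $|V_t|\le2n/\rho(F(t))$, we also have
\begin{equation}\label{eq:speed}
\|d_{F(t)}-d_{F(s)}\|_{L^\infty(\R^{n+1})}\le\int_s^t\frac{2n}{\rho(F(\sigma))}\,d\sigma\qquad\text{for }s<t.
\end{equation}

\begin{proposition}\label{prop:classical}
Let $F_0$ be a smooth set with connected boundary.
\begin{itemize}
\item[(i)] There is a unique classical solution starting from $F_0$, defined on a maximal interval $[0,t_*)$. Its volume is constant and its perimeter is non-increasing.
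\item[(ii)] If $\rho(F(t))\ge c>0$ for $t\in[t_0-\sigma,t_0]$, then $|\nabla^mA|\le C(m,c,\sigma)$ on $\pa F(t_0)$ for every $m$.
\item[(iii)] If $F_0$ is convex with positive principal curvatures, then $t_*=\infty$ and $F(t)$ converges to a ball, exponentially fast in every $C^k$-norm.
\end{itemize}
\end{proposition}

For (i) see \cite{Gage,Hui,ES}. Part (iii) is due to \cite{Gage} for $n=1$ and to \cite{Hui} for $n=2$; for the rate see also \cite{ES}. Part (ii) is the usual Bernstein estimate, in which the nonlocal term is harmless because $|\bH|\le n/c$. Indeed, suppose that $A,\dots,\nabla^{m-1}A$ are bounded on $[t_1,t_0]$. The evolution equations in \cite{Hui} give
\[
(\pa_t-\Delta)|\nabla^iA|^2\le-2|\nabla^{i+1}A|^2+C(1+|\nabla^iA|^2)\qquad\text{for }i\le m.
\]
Hence $g=(t-t_1)|\nabla^mA|^2+L|\nabla^{m-1}A|^2$ satisfies $(\pa_t-\Delta)g\le C$ when $L$ is large, and (ii) follows from the maximum principle and induction on $m$.

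We use two consequences of (ii) and the Arzel\`a-Ascoli theorem. First, a solution can be continued as long as $\rho(F(t))$ stays bounded away from zero. Second, a sequence of solutions on $(0,\tau]$ which lie in a fixed ball and satisfy $\rho\ge10\sqrt t$ has a subsequence which converges smoothly, on compact subsets of $(0,\tau]$, to a classical solution.

\subsection{The stability estimate}
For a $C^2$-set $E$ and a smooth set $F$ with $|E|=|F|$ we define
\[
D^+(E,F)=\sup_Ed_F,\qquad D^-(E,F)=\sup_{E^c}(-d_F),\qquad D=D^++D^-.
\]
Both $D^+$ and $D^-$ are non-negative. Indeed, if $D^+<0$, then $E$ lies in a compact subset of $F$ and $|E|<|F|$. If $D^-<0$, then $E$ contains a neighborhood of $\bar F$ and $|E|>|F|$. It follows from the definition that
\begin{equation}\label{eq:Dprop}
E\Delta F\subset\{|d_F|\le D(E,F)\}\qquad\text{and}\qquad D(E,F)\le2\|d_E-d_F\|_{L^\infty}.
\end{equation}
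The next result, which we prove in Section \ref{sec:stability}, takes the place of the $\eps$-regularity theorem.

\begin{theorem}\label{thm:stability}
Let $\{F(t)\}_{t\in[a,b]}$ be a classical solution with $|F(t)|=|B_1|$ and write $\rho(t)=\rho(F(t))$. Let $\delta_0>0$ be such that
\begin{equation}\label{eq:delta}
\delta(t):=\delta_0\exp\Big(\int_a^t\frac{3n}{\rho(\sigma)^2}\,d\sigma\Big)<\frac{\rho(t)}2\qquad\text{for all }t\in[a,b].
\end{equation}
Then there is $h_0>0$ with the following property. If $h\le h_0$ and $D(E^h_l,F(a))\le\delta_0$ for some $l\ge1$, then
\[
D\big(E^h_{l+k},F(a+kh)\big)\le\delta(a+kh)\qquad\text{for all }k\ge0\text{ with }a+kh\le b.
\]
\end{theorem}

\section{Preliminary results}\label{sec:prelim}

In this section we find the time from which we start the classical solution, and we describe the discrete sets at that time.

\begin{definition}
Let $E$ be a $C^2$-set.
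\begin{itemize}
\item[(a)] $E$ is \emph{$\eps$-round} if $|E|=|B_1|$ and
\[
B_{1-\eps}\subset E\subset B_{1+\eps},\qquad P(E)\le P(B_1)+\eps,\qquad\|\HH_E-n\|_{L^2(\pa E)}\le\eps.
\]
\item[(b)] $E$ is \emph{$\eta$-flat in $B_r(x)$} if there is $\omega\in\mathbb S^n$ such that every $y\in B_r(x)$ satisfies
\[
y\in E\ \text{ if }(y-x)\cdot\omega<-\eta r,\qquad y\notin E\ \text{ if }(y-x)\cdot\omega>\eta r.
\]
It is \emph{$(\eta,r_0)$-Reifenberg flat} if this holds for all $x\in\pa E$ and $0<r\le r_0$.
\end{itemize}
\end{definition}

We recall the quantitative Alexandrov theorem \cite[Theorem 1.2 and Remark 3.1]{JN}. There the smallness is measured in $L^n$, which for $n\le2$ is controlled by $L^2$.

\begin{proposition}\label{prop:alex}
For every $C_0$ there are $\beta_0,q,C>0$ with the following property. Let $E$ be a $C^2$-set with $|E|=|B_1|$ and $P(E)\le C_0$, and assume that $\beta:=\|\HH_E-\lambda\|_{L^2(\pa E)}\le\beta_0$ for some $\lambda\in\R$. Then $1/C\le\lambda\le C$, and there are $N\le C$ disjoint balls $B_R(x_i)$ of radius $R=n/\lambda$ such that
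\[
\bigcup_{i=1}^NB_{R-C\beta^q}(x_i)\subset E\subset\bigcup_{i=1}^NB_{R+C\beta^q}(x_i)\qquad\text{and}\qquad|P(E)-NP(B_R)|\le C\beta^q.
\]
\end{proposition}

The assumption \eqref{eq:hyp} concerns the limit flow, whose perimeter could be smaller than that of its approximations. The next lemma transfers it to the discrete sets.

\begin{lemma}\label{lem:goodtime}
Assume \eqref{eq:hyp} and let $\eps>0$. There are $T>0$, $z\in\R^{n+1}$ and, along a subsequence, integers $l_h$ such that $l_hh\to T$ and the sets $E^h_{l_h}-z$ are $\eps$-round.
\end{lemma}

\begin{proof}
By \eqref{eq:energy} and Helly's theorem we may assume that $P(E^h(t))\to p(t)$ for every $t$, where $p$ is non-increasing and non-negative. Choose $t_j\to\infty$ along which the $\liminf$ in \eqref{eq:hyp} is attained. Since $p$ has a limit at infinity, there are $\sigma_j\in(0,1)$ with $\sigma_j\to0$ and $p(t_j)-p(t_j+1)<\sigma_j^2$ for large $j$. We sum Proposition \ref{prop:apriori} (iii) over the steps with $kh\in(t_j,t_j+\sigma_j]$. For every large $j$ and all sufficiently small $h$, this gives $l=l(j,h)$ such that
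\[
lh\in(t_j,t_j+\sigma_j]\qquad\text{and}\qquad\|\HH_{E^h_l}-\lambda^h_l\|^2_{L^2}\le C\sigma_j.
\]
Proposition \ref{prop:alex} applies to $E^h_l$ and provides $N=N(j,h)$ balls of radius $R=n/\lambda^h_l$. Comparing volumes we get $|NR^{n+1}-1|\le C\sigma_j^{q/2}$.

We claim that if $j$ is large, then $N(j,h)=1$ for all sufficiently small $h$. Otherwise, along a subsequence of $j$, we find $h_j\le\sigma_j$ with $N(j,h_j)\ge2$ and $|E^{h_j}(t_j)\Delta E(t_j)|\le\sigma_j$. If $G_j$ is the corresponding union of balls, then Proposition \ref{prop:apriori} (iv) yields $|E(t_j)\Delta G_j|\to0$. We may assume that $N\ge2$ does not depend on $j$, so that the radii converge to $R_\infty=N^{-1/(n+1)}$. We may also assume that the difference of any two centers either converges or tends to infinity. This divides the balls into clusters which drift apart. When viewed from a center in a given cluster, $E(t_j)$ converges in $L^1_{\rm loc}$ to a union of disjoint balls of radius $R_\infty$, one for each member of the cluster. The lower semicontinuity of the perimeter, applied around each cluster, gives
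\[
\liminf_{j\to\infty}P(E(t_j))\ge NP(B_{R_\infty})=N^{\frac1{n+1}}P(B_1).
\]
This contradicts \eqref{eq:hyp} and proves the claim.

When $N=1$ we have $|R-1|+|\lambda^h_l-n|\le C\sigma_j^{q/2}$. Hence, if we fix $j$ large and set $l_h=l(j,h)$, there are points $z_h$ such that $E^h_{l_h}-z_h$ is $\frac\eps2$-round for all small $h$. Along a subsequence $l_hh\to T$. The points $z_h$ are bounded by \eqref{eq:conv}, and we take $z$ to be their limit along a further subsequence.
\end{proof}

\begin{proposition}\label{prop:flat}
For every $\eta\in(0,\frac18)$ there are $r_0,\eps\in(0,1)$ such that every $\eps$-round set is $(\eta,r_0)$-Reifenberg flat and has connected boundary.
\end{proposition}

\begin{proof}
We take $r_0\le\eta/2$ and $\eps\le\eta r_0/8$, both small depending on $\eta$. Let $E$ be $\eps$-round and fix $x\in\pa E$.

\textbf{Step 1:} We reduce the claim to a statement about slabs. Let first $r\in[r_0/2,r_0]$ and $\omega=x/|x|$. For $y\in B_r(x)$ we have
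\[
|x|+(y-x)\cdot\omega\le|y|\le|x|+(y-x)\cdot\omega+r^2.
\]
Since $B_{1-\eps}\subset E\subset B_{1+\eps}$ and $2\eps+r^2\le\eta r$, the set $E$ is $\eta$-flat in $B_r(x)$.

By induction on dyadic scales, it remains to prove that $E$ is $\eta$-flat in $B_r(x)$ under the assumption that $2r\le r_0$ and that $E$ is $\eta$-flat in $B_{2r}(x)$, say in the direction $\omega$. For this it is enough to find $\omega'\in\mathbb S^n$ such that
\begin{equation}\label{eq:slab}
|(z-x)\cdot\omega'|\le\eta r\qquad\text{for all }z\in S:=\pa E\cap B_r(x).
\end{equation}
Indeed, each of the two components of $B_r(x)$ outside this slab then lies either in $E$ or in $E^c$. By the induction assumption, $B_{r/4}(x-\frac r2\omega)\subset E$ and $B_{r/4}(x+\frac r2\omega)\subset E^c$. These balls lie in $B_r(x)$ and neither of them fits in the slab. Therefore one component lies in $E$ and the other in $E^c$.

\textbf{Step 2:} The case $n=1$. Every component of $\pa E$ has total absolute curvature at least $2\pi$, while $\int_{\pa E}|\HH_E|\le2\pi+C\eps$. Thus $\pa E$ is connected. Parametrize it counterclockwise by arclength, $\gamma:[-L/2,L/2]\to\pa E$, where $L\le2\pi+\eps$. Choose complex coordinates in which $\gamma(0)=x=0$ and $\gamma'(s)=e^{i\theta(s)}$ with $\theta(0)=0$. Since $\theta'=\HH_E$, we have $|\theta(s)-s|\le\eps\sqrt{|s|}\le2\eps$, and so
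\[
|\gamma(s)|\ge2|\sin(s/2)|-2\eps|s|\ge|s|/2.
\]
If $\gamma(s)\in B_r$, then $|s|\le2r$ and $|\operatorname{Im}\gamma(s)|\le2r(2r+2\eps)\le\eta r$. This is \eqref{eq:slab}.

\textbf{Step 3:} The case $n=2$. Let $\Sigma\subset\R^3$ be a closed embedded $C^2$-surface and let $p\in\Sigma$. The function
\[
Q_p(y)=\frac{(y-p)\cdot\nu(y)}{|y-p|^2},\qquad y\in\Sigma\setminus\{p\},
\]
is bounded. The tangential divergence of the field $(y-p)/\max\{|y-p|,s\}^2$ equals $2/s^2$ in $B_s(p)$ and $2Q_p^2$ outside. We apply the divergence theorem on $\Sigma$ and let $s\to0$ to get $2\pi+2\int_\Sigma Q_p^2=\int_\Sigma\HH\,Q_p$. Equivalently, we have the identity from \cite{Sim},
\begin{equation}\label{eq:simon}
\pi+\int_\Sigma\Big(Q_p-\frac{\HH}4\Big)^2d\Ha^2=\frac1{16}\int_\Sigma\HH^2\,d\Ha^2.
\end{equation}
Roundness gives $\int_{\pa E}\HH_E^2\le16\pi+C\eps$. By \eqref{eq:simon} every component of $\pa E$ contributes at least $16\pi$ to this integral, so $\pa E$ is connected. Using \eqref{eq:simon} again together with $\|\HH_E-2\|_{L^2}\le\eps$, we obtain
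\begin{equation}\label{eq:Q}
\int_{\pa E}\Big(Q_p-\frac12\Big)^2d\Ha^2\le C\eps\qquad\text{for every }p\in\pa E.
\end{equation}

Let $\xi\perp\omega$ with $|\xi|<r/2$. By the induction assumption, the segment with endpoints $x+\xi\pm\frac r2\omega$ joins $E$ to $E^c$ inside $B_r(x)$, and hence it meets $S$. Therefore $\Ha^2(S)\ge\pi r^2/4$. Choose points $p_1=x,p_2,\dots,p_m\in S$, with $m\le C\eta^{-3}$, such that every point of $S$ is within distance $\eta r/2$ of one of them. By \eqref{eq:Q},
\[
\fint_S\sum_{i=1}^mQ_{p_i}^2\,d\Ha^2\le C\eta^{-3}\Big(1+\frac\eps{r^2}\Big).
\]
Consequently there is a single point $y\in S$ such that for every $i$
\[
|(y-p_i)\cdot\nu(y)|\le4r^2|Q_{p_i}(y)|\le C\eta^{-3/2}(r+\sqrt\eps)\,r\le\frac{\eta r}4,
\]
when $r_0$ and $\eps$ are small. Given $z\in S$, we pick $p_i$ with $|z-p_i|\le\eta r/2$ and write $z-x=(z-p_i)+(p_i-y)+(y-p_1)$. This gives \eqref{eq:slab} with $\omega'=\nu(y)$.
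\end{proof}

\section{Smoothing of Reifenberg flat sets}\label{sec:smoothing}

This section deals only with classical solutions. The point of the next estimate is that it does not depend on the curvature of the initial set.

\begin{proposition}\label{prop:smoothing}
There is $\eta\in(0,\frac18)$ with the following property. If a smooth set $F_0$ with connected boundary is $(\eta,r_0)$-Reifenberg flat, then the classical solution starting from $F_0$ exists on $[0,\eta r_0^2]$ and satisfies there
\begin{equation}\label{eq:smoothing}
\rho(F(t))\ge10\sqrt t\qquad\text{and}\qquad\|d_{F(t)}-d_{F_0}\|_{L^\infty}\le\sqrt t.
\end{equation}
\end{proposition}

\begin{proof}
The second inequality follows from the first by \eqref{eq:speed}. Suppose that the claim fails along a sequence $\eta\to0$, whose index we suppress. The function $\rho(F(t))$ is continuous and positive at $t=0$, and the solution continues as long as it is bounded away from zero. Hence there is a first time $t_1\in(0,\eta r_0^2]$ at which $\rho(F(t_1))=10\sqrt{t_1}$. We rescale so that $t_1=1$. Then \eqref{eq:smoothing} holds on $[0,1]$, we have $\rho(F(1))=10$, and $F_0$ is $(\eta,R)$-Reifenberg flat with $R=\eta^{-1/2}\to\infty$.

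By \eqref{def:rho} there are distinct points $x,y\in\pa F(1)$ such that
\begin{equation}\label{eq:pair}
\frac{2|(y-x)\cdot\nu(x)|}{|y-x|^2}\ge\frac1{20},
\end{equation}
and in particular $|y-x|\le40$. By \eqref{eq:smoothing} we may choose coordinates such that $0\in\pa F_0$, $|x|\le1$ and $F_0$ is $\eta$-flat in $B_R$ in the direction $e_{n+1}$. Note that $\eta R=1/R$.

\textbf{Step 1:} Let $\Lambda=\int_0^1\bH_{F(t)}\,dt$. We show that, for large $R$,
\begin{equation}\label{eq:thin}
|p_{n+1}-\Lambda|\le\frac9R\qquad\text{for all }p=(p',p_{n+1})\in\pa F(1)\cap B_{R/3}.
\end{equation}
Fix such a point $p$, and set $z_\pm=(p',\pm R/3)$ and $f_\pm(t)=\pm d_{F(t)}(z_\pm)$. The balls of radius $R/3$ centered at $z_\pm$ lie in $B_R$, so the flatness gives $f_\pm(0)\ge R/3-1/R$. By \eqref{eq:smoothing} we then have $f_\pm\ge R/4$ on $[0,1]$. Thus $z_+$ stays outside $F(t)$, $z_-$ stays inside, and $f_\pm(t)$ is the distance from $z_\pm$ to $\pa F(t)$.

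Let $w\in\pa F(t)$ be a point nearest to $z_\pm$. The ball of radius $f_\pm(t)$ centered at $z_\pm$ touches $\pa F(t)$ at $w$, and therefore $\pm\HH_{F(t)}(w)\ge-n/f_\pm(t)\ge-8/R$. The functions $f_\pm$ are Lipschitz, and at every point of differentiability
\[
f_\pm'(t)=\mp V_t(w)=\pm\HH_{F(t)}(w)\mp\bH_{F(t)}\ge-\frac8R\mp\bH_{F(t)}.
\]
We integrate and obtain
\[
\frac R3\mp p_{n+1}=|p-z_\pm|\ge f_\pm(1)\ge\frac R3-\frac9R\mp\Lambda,
\]
which is \eqref{eq:thin}.

\textbf{Step 2:} We derive a contradiction with \eqref{eq:pair}. Since $\rho(F(t))\ge1$ on $[\frac12,1]$, Proposition \ref{prop:classical} (ii) bounds $\nabla A$ on $\pa F(1)$ independently of $\eta$. Hence $\pa F(1)\cap B_{r_1}(x)$ is contained in a piece of $\pa F(1)$ which is the graph, over the tangent disk of radius $r_1$ at $x$, of a function $u$ with $u(0)=0$, $\nabla u(0)=0$ and $\|u\|_{C^3}\le C$. Along a subsequence, $\nu(x)$ converges and $u$ converges in $C^2$. By \eqref{eq:thin} the limit graph lies in a horizontal hyperplane. It follows that $u\to0$ in $C^2$ and $\nu(x)\to\pm e_{n+1}$.

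If $|y-x|<r_1$, the left-hand side of \eqref{eq:pair} is at most $\|\nabla^2u\|_{L^\infty}$, which tends to zero. If $r_1\le|y-x|\le40$, it also tends to zero, because $\nu(x)\to\pm e_{n+1}$ and $|y_{n+1}-x_{n+1}|\le18/R$ by \eqref{eq:thin}. In both cases we have a contradiction.
\end{proof}

\begin{corollary}\label{cor:convex}
There are $\eps,\tau\in(0,1)$ such that the classical solution starting from any smooth $\eps$-round set exists on $[0,\tau]$ and satisfies \eqref{eq:smoothing} there, and $F(\tau)$ is convex with principal curvatures at least $\frac12$.
\end{corollary}

\begin{proof}
Take $\eta$ from Proposition \ref{prop:smoothing} and the corresponding $r_0$ from Proposition \ref{prop:flat}, and set $\tau=\eta r_0^2$. For all small $\eps$ these propositions give the existence and \eqref{eq:smoothing}, and in particular $F(t)\subset B_3$. Suppose that the last assertion fails for a sequence of solutions $F_j$ starting from $\eps_j$-round sets, with $\eps_j\to0$. A subsequence of $F_j(\tau)$ converges smoothly to a set with volume $|B_1|$ and perimeter at most $P(B_1)$. By the isoperimetric theorem this set is a unit ball, and we have a contradiction for large $j$.
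\end{proof}

\section{Stability estimate}\label{sec:stability}

We first check that a single step of the scheme cannot change the set far from its boundary.

\begin{lemma}\label{lem:step}
For small $h$ and $k\ge2$ we have $|d_{E^h_{k-1}}|\le Ch^{\frac1{n+2}}$ in $E^h_k\Delta E^h_{k-1}$, where $C$ depends only on $P(E_0)$.
\end{lemma}

\begin{proof}
Let $x\in E^h_k\Delta E^h_{k-1}$ and $|d_{E^h_{k-1}}(x)|=2s$. We may assume that $s>C\sqrt h$, with $C$ from Proposition \ref{prop:apriori} (ii). Since $|d_{E^h_{k-1}}|>s$ in $B_s(x)$, this ball meets neither $\pa E^h_{k-1}$ nor $\pa E^h_k$. It is therefore contained in $E^h_k\Delta E^h_{k-1}$, and \eqref{eq:energy} yields $s|B_s|\le hP(E_0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:stability}}]
We argue by induction on $k$. Below, the constant $C$ and the required smallness of $h$ depend on the solution $F(\cdot)$, on $\delta_0$ and on $P(E_0)$, but not on $k$ or $l$. Let $k\ge1$ and $t=a+kh\le b$, and abbreviate
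\[
E=E^h_{l+k},\quad E'=E^h_{l+k-1},\quad F=F(t),\quad F'=F(t-h),\quad\lambda=\lambda^h_{l+k},\quad\rho=\rho(t).
\]
Write $D^\pm=D^\pm(E,F)$ and $D_0^\pm=D^\pm(E',F')$. The induction assumption is $D_0^++D_0^-\le\delta(t-h)$. By Lemma \ref{lem:step} and \eqref{eq:speed} we have $D^\pm\le D_0^\pm+Ch^{1/(n+2)}$. The inequality \eqref{eq:delta} is strict on a compact interval, so for small $h$
\begin{equation}\label{eq:tube}
0\le D^\pm<\frac\rho2\qquad\text{and}\qquad0\le D_0^\pm<\frac{\rho(t-h)}2.
\end{equation}

\textbf{Step 1:} We claim that
\begin{equation}\label{eq:onesided}
D^\pm\le D_0^\pm+\frac{2nh}{\rho^2}D^\pm\pm h(\lambda-\bH_F)+Ch^2.
\end{equation}
Consider the upper sign, and let $x\in\bar E$ be a point with $d_F(x)=D^+$. By \eqref{eq:tube}, $d_F$ is smooth near $x$ and has unit gradient. Hence $x\in\pa E$, and $E$ touches the smooth set $\{d_F<D^+\}$ from inside at $x$. Comparing the mean curvatures and using \eqref{eq:laplace} with $|D^+\kappa_i|\le\frac12$, we get
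\[
\HH_E(x)\ge\Delta d_F(x)\ge\HH_F(\pi(x))-\frac{2n}{\rho^2}D^+.
\]
The Euler-Lagrange equation \eqref{eq:EL} then gives
\begin{equation}\label{eq:upper}
d_{E'}(x)\le h\lambda-h\HH_F(\pi(x))+\frac{2nh}{\rho^2}D^+.
\end{equation}

Next we bound $d_{E'}(x)$ from below. For small $h$, the segment $\{x\}\times[t-h,t]$ lies in the compact set $\{(y,s):|d_{F(s)}(y)|\le\frac34\rho(s)\}$, on which $d_{F(s)}(y)$ is smooth. By Taylor's formula and \eqref{eq:dt},
\[
d_{F'}(x)\ge D^+-h\big(\HH_F(\pi(x))-\bH_F\big)-Ch^2.
\]
Moreover, $E'\subset U:=\{d_{F'}\le D_0^+\}$ and therefore
\[
d_{E'}(x)\ge d_U(x)\ge d_{F'}(x)-D_0^+.
\]
For $x\notin U$ the last inequality holds because $d_{F'}$ is $1$-Lipschitz. For $x\in U$ it holds because, by \eqref{eq:tube}, the ray from $x$ in the direction $\nabla d_{F'}(x)$ leaves $U$ after the distance $D_0^+-d_{F'}(x)$. Altogether,
\begin{equation}\label{eq:lower}
d_{E'}(x)\ge D^+-D_0^+-h\HH_F(\pi(x))+h\bH_F-Ch^2.
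\end{equation}
The inequalities \eqref{eq:upper} and \eqref{eq:lower} give \eqref{eq:onesided} with the upper sign.

For the lower sign we repeat the argument with all sets replaced by their complements. This changes the signs of the distance functions, of the mean curvatures and of $\lambda$. The maximum of $-d_F$ over $E^c$ is attained, since $-d_F\to-\infty$ at infinity.

\textbf{Step 2:} We add the two inequalities in \eqref{eq:onesided}. The terms containing $\lambda-\bH_F$ cancel, and we are left with
\[
\Big(1-\frac{2nh}{\rho^2}\Big)D(E,F)\le\delta(t-h)+Ch^2.
\]
The function $\delta$ is $C^1$ and solves $\delta'=3n\rho^{-2}\delta$. Therefore, uniformly in $t$,
\[
\Big(1-\frac{2nh}{\rho^2}\Big)\delta(t)=\delta(t-h)+\frac{nh}{\rho^2}\delta(t)+o(h)\ge\delta(t-h)+Ch^2
\]
when $h$ is small. Hence $D(E,F)\le\delta(t)$, and the induction is complete.
\end{proof}

\section{Proof of the main theorem}

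\begin{proof}[\textbf{Proof of Theorem \ref{mainthm}}]
Let $\eps$ and $\tau$ be as in Corollary \ref{cor:convex}. By Lemma \ref{lem:goodtime}, after a translation and along a subsequence, there are integers $l_h$ such that $l_hh\to T>0$ and the sets $E^h_{l_h}$ are $\frac\eps2$-round.

\textbf{Step 1:} We construct the classical solution. Approximating $E^h_{l_h}$ in $C^2$ by smooth sets, and dilating slightly to restore the volume, we find smooth $\eps$-round sets $F_0^h$ with
\[
\|d_{F^h_0}-d_{E^h_{l_h}}\|_{L^\infty}\le h.
\]
By Corollary \ref{cor:convex}, the classical solutions $F^h(t)$ starting from $F_0^h$ exist on $[0,\tau]$, satisfy \eqref{eq:smoothing} and lie in $B_3$. A subsequence converges smoothly, on compact subsets of $(0,\tau]$, to a classical solution $F(t)$ with volume $|B_1|$ and
\[
\rho(t):=\rho(F(t))\ge10\sqrt t\qquad\text{for }t\in(0,\tau].
\]
The set $F(\tau)$ is convex with principal curvatures at least $\frac12$. By Proposition \ref{prop:classical} (iii), $F$ extends to a classical solution on $(0,\infty)$ which converges to a ball $B_1(x_0)$, exponentially fast in every $C^k$-norm.

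\textbf{Step 2:} We show that $E(T+s)=F(s)$ for every $s>0$. Fix $s$, let $b=s+1$ and let $a\in(0,\tau)$. By \eqref{eq:Dprop} and \eqref{eq:smoothing}, for all small $h$,
\[
D\big(E^h_{l_h},F(a)\big)\le2\Big(h+\sqrt a+\|d_{F^h(a)}-d_{F(a)}\|_{L^\infty}\Big)\le3\sqrt a.
\]
We check \eqref{eq:delta} on $[a,b]$ with $\delta_0=3\sqrt a$. For $t\in[a,\tau]$ we have $3n\rho(t)^{-2}\le\frac1{4t}$, and so
\[
\delta(t)\le3\sqrt a\,\Big(\frac ta\Big)^{1/4}\le3\sqrt t<\frac{\rho(t)}2.
\]
On $[\tau,b]$ the function $\rho$ has a positive lower bound which does not depend on $a$. Hence $\delta(t)\le Ca^{1/4}$ on $[a,b]$, with $C$ independent of $a$, and \eqref{eq:delta} holds on all of $[a,b]$ when $a$ is small.

Let $k_h=\lfloor s/h\rfloor$. Theorem \ref{thm:stability} and \eqref{eq:Dprop} show that, for all small $h$,
\[
E^h_{l_h+k_h}\,\Delta\,F(a+k_hh)\subset\big\{|d_{F(a+k_hh)}|\le Ca^{1/4}\big\}.
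\]
The sets $F(t)$ are uniformly smooth for $t\in[s/2,b]$, so the set on the right has measure at most $C'a^{1/4}$, with $C'$ independent of $a$ and $h$. We let $h\to0$ and use \eqref{eq:conv} to obtain
\[
|E(T+s)\,\Delta\,F(a+s)|\le C'a^{1/4}.
\]
Letting $a\to0$ gives $E(T+s)=F(s)$.

Thus $\{E(t)\}_{t>T}$ is a smooth classical solution of \eqref{eq:flow} which converges to $B_1(x_0)$, exponentially fast in every $C^k$-norm. The theorem follows by choosing $T_0>T$ so large that $\pa E(t)$ is a radial graph over $\pa B_1(x_0)$ for all $t\ge T_0$.
\end{proof}

\end{document}
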